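\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lb}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\case}[1]{\smallskip\noindent\underbar{#1}.}

\begin{document}

\title{Bases of minimal vectors in lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martinet and Sch\"urmann showed that a Euclidean lattice generated by its
minimal vectors must have a basis of minimal vectors in dimensions up to~$9$,
and in no larger dimension. We deduce the first assertion by hand from the
known list of orders of cyclic quotients by Minkowskian sublattices. For the
second, we build a $10$-dimensional example from a tetrahedron.
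\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Conway and Sloane~\cite{CS} discovered in dimension~$11$ that the minimal
vectors of a lattice can generate it without containing a basis.
Martinet~\cite{M3} ruled this out up to dimension~$8$, and Martinet and
Sch\"urmann~\cite{MS} settled the two remaining dimensions. The purpose of
this paper is to give a simpler proof of their result.

\begin{theorem}[\cite{MS}]\label{mainthm}
If $n\le 9$, every $n$-dimensional lattice generated by its minimal vectors
has a basis of minimal vectors. For each $n\ge 10$, some $n$-dimensional
lattice is generated by its minimal vectors and has no such basis.
\end{theorem}

Our terminology is that of~\cite{M2}. The \emph{norm} of a vector is
$N(x)=x\cdot x$, and lattices are scaled to minimum~$1$, except in the last
section. Exponents in a sequence of integers denote repetitions.

The proof in~\cite{MS} is divided according to the \emph{largest} index of a
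sublattice generated by $n$ independent minimal vectors. It goes through the
tables of codes in~\cite{M1} and~\cite{KMS}, inspects the Gram matrices that
accompany them, and relies on~\cite{M3} for small indices. It also uses
polyhedral computations, notably on $2574$ cases of index~$6$ and for the
example in dimension~$10$.

We start instead from a sublattice of \emph{smallest} index and adjoin one
minimal vector. What remains to be studied is a single linear relation between
at most ten minimal vectors, with no coefficient equal to~$1$. Reducing it
modulo $2$, $3$, $7$, $9$ and~$5$ leaves two possible relations, and each is
excluded by one identity. Non-cyclic quotients never appear, and all dimensions
$n\le 9$ are treated together.

We quote just one result, recalled in Section~\ref{sec:cyclic}: the list of
possible orders of cyclic quotients. This list is also the starting point
of~\cite{MS}, and its $9$-dimensional part was established by computer
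in~\cite{KMS}. We use neither the tables of codes nor their Gram matrices, and
everything else is proved here by hand. Section~\ref{sec:identities} contains
the identities, Section~\ref{sec:smallest} the proof for $n\le9$, and
Section~\ref{sec:example} the counterexample.

Reading one relation with several denominators is a device already found
in \cite[Section~7]{MS} and \cite[Section~3]{M4}. Configurations of $n+1$
minimal vectors have also been enumerated by linear programming
in~\cite{DEKM}; we make no use of that enumeration.

\section{Cyclic quotients}\label{sec:cyclic}

The following statement is the cyclic part of \cite[Theorem~1.1]{KMS}.

\begin{theorem}[\cite{M1}, \cite{KMS}]\label{thm:cyclic}
Let $L$ be a lattice of dimension~$r$, and let $L'$ be generated by $r$
independent minimal vectors of~$L$. If $L/L'$ is cyclic of order $k\ge2$, then
$r\ge\nu(k)$, where
\[
\begin{array}{c|cccccc}
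k & 2 & 3 & 4 & \ 5,6\ & \ 7,8,9,10,12\ & \text{all others}\\ \hline
\nu(k) & 4 & 6 & 7 & 8 & 9 & 10
\end{array}
\]
\end{theorem}

Only the last column depends on a computer. The others go back to Watson,
Ryshkov, Zahareva and Martinet; see~\cite{M1}.

\section{Identities producing minimal vectors}\label{sec:identities}

Let $\Lb$ be a lattice, and put $\eta(y)=N(y)-1$. For non-zero $y\in\Lb$ we
have $\eta(y)\ge0$, with equality exactly when $y$ is minimal. If
$P=g_1+\dots+g_\ell$ is given as a sum of $\abs P=\ell$ minimal vectors,
repetitions being allowed, we set
\[
[y,P]=\sum_{i=1}^{\ell}\eta(y-g_i)=\abs P\,N(y)-2\,y\cdot P .
\]
When two such sums have the form $P=2u+v$ and $Q=\mu v-u$, the terms in
$u\cdot v$ cancel:
\begin{equation}\label{eq:two}
[u,P]+[v,Q]=(\abs P-4)\,N(u)+(\abs Q-2\mu)\,N(v).
\end{equation}

Let $k\ge2$. We call a sequence $(a_1,\dots,a_r)$ of positive integers
\emph{critical for~$k$} if at least two of its entries equal~$1$ and, up to
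order, one of the following holds:
\begin{itemize}
\item[(a)] $\sum a_i\le 2k$;
\item[(b)] $k$ is odd, at most four $a_i$ are odd, and
$\sum\lfloor a_i/2\rfloor\le k-1$;
\item[(c)] $k=8$ and the sequence is $(1^4,2^2,3,4^2)$;
\item[(d)] $k=9$ and the sequence is $(1^3,2^3,3^2,4)$.
\end{itemize}

\begin{prop}\label{prop:critical}
Let $f_1,\dots,f_r$ be independent minimal vectors of~$\Lb$, and let
$(a_1,\dots,a_r)$ be critical for~$k$. If
\[
v=\frac{a_1f_1+\dots+a_rf_r}{k}
\]
belongs to $\Lb$, then some $v-f_i$ is minimal. In particular, $\Lb$ has a
minimal vector with a coordinate $1/k$ on $(f_1,\dots,f_r)$.
\end{prop}

Case~(a) is due to Watson~\cite{W}. Case~(b) extends an identity of Zahareva
for $k=5$; see~\cite{BM}. For $r\le9$, the minimal vectors forced by each code
were computed in~\cite{KMS}; what we add is a direct argument.

\begin{proof}
The vector $v$ has order $k$ modulo $\la f_1,\dots,f_r\ra$. Each vector to
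which $\eta$ is applied below is congruent to some $jv$ with $k\nmid j$, so all
these values of $\eta$, and all brackets, are non-negative.

\case{Case (a)} With $P=\sum a_if_i=kv$ we get
$[v,P]=(\sum a_i-2k)N(v)\le0$. Hence $[v,P]=0$.

\case{Case (b)} Write $k=2\mu+1$. Let $P$ be the sum of the $f_i$ with $a_i$
odd, let $Q=\sum\lfloor a_i/2\rfloor f_i$, and put $u=\mu v-Q$. Then
$2u+v=kv-2Q=P$, so \eqref{eq:two} applies, with $\abs P\le4$ and
$\abs Q\le2\mu$. It forces $\abs Q=2\mu>0$ and $[v,Q]=0$.

\case{Case (c)} Write $8v=X+2Y+3z+4W$, where $X=f_1+\dots+f_4$, the sums $Y$
and $W$ have two terms each, and $z$ is a single~$f_i$. Put
\[
p=2v-z-W,\qquad q=p-Y,\qquad h=p+q,
\]
so that $X=2h+z$. Then
\begin{align*}
\textstyle\sum_{i<j\le4}\eta(h-f_i-f_j)&=3-2N(h)-2\,h\cdot z,\\
2\bigl(\eta(v)+[v,W]+\eta(v-W)\bigr)&=2N(p)+4\,p\cdot z-2,\\
\eta(q)+\eta(q+z)&=2N(q)+2\,q\cdot z-1,\\
[p,X+4Y]&=4\,p\cdot q-2\,p\cdot z.
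\end{align*}
The first line uses $\sum_{i<j\le4}N(f_i+f_j)=N(X)+8$. The four vectors in the
second are $\frac12(p+z\pm f_8\pm f_9)$, where $W=f_8+f_9$, and their norms add
up to $N(p+z)+2$. The four right-hand sides have sum zero, whence $[v,W]=0$.

\case{Case (d)} Write $9v=X+2Y+3Z+4w$, where $X$, $Y$, $Z$ have three, three
and two terms, and $w$ is a single~$f_i$. Put
\[
v'=v-w,\qquad g=v+v',\qquad u=2g-Y-Z,
\]
so that $X=2u+v-Z$ and $Y=2g-u-Z$. Then
\begin{align*}
[u,X]&=-N(u)-2\,u\cdot v+2\,u\cdot Z,\\
[g-u,Y]&=N(u)-N(g)+2\,(g-u)\cdot Z,\\
[v,Y+2Z+2w]&=N(v)+2\,u\cdot v-2\,v\cdot Z,\\
[v',Z-w]&=N(v')+2\,v\cdot v'-2\,v'\cdot Z,
\end{align*}
the sums in the brackets having $3$, $3$, $9$ and $3$ terms. Again the
right-hand sides have sum zero, so the third bracket vanishes.
\end{proof}

\section{Lattices of dimension at most 9}\label{sec:smallest}

Suppose that $\Lb$ has dimension $n\le9$ and is generated by its minimal
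vectors, but has no basis of minimal vectors. Choose independent minimal
vectors $e_1,\dots,e_n$ generating a sublattice of smallest possible index.
This sublattice is proper, so some minimal vector $e_0$ lies outside it. After
changing signs, we have a relation
\begin{equation}\label{eq:relation}
c_0e_0+c_1e_1+\dots+c_ne_n=0
\end{equation}
with integers $c_i\ge0$ of greatest common divisor~$1$, and $c_0\ge2$. The
\emph{coefficients} will always mean the non-zero~$c_i$. Let $m\le10$ be their
number, and let $m_k$ be the number of those equal to~$k$.

If $c_j\ne0$, the family $\cB_j=(e_i)_{i\ne j}$ is independent and generates a
sublattice of index $c_j\delta$ in~$\Lb$, where
$\delta=[\Lb:\la e_0,\dots,e_n\ra]$. Hence $c_j\ge c_0\ge2$. Moreover, if a
minimal vector has a coordinate $\xi\ne0$ on~$\cB_j$, substituting it for the
corresponding member of $\cB_j$ gives the index $\abs\xi\,c_j\delta$. Therefore
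\begin{equation}\label{eq:exchange}
\abs\xi\,c_j\ge c_0 .
\end{equation}
(The same exchange gives upper bounds in \cite[Proposition~4.1]{MS}.)

Let $t$ be prime to~$k$. By a \emph{word modulo $k$ with multiplier~$t$} we
mean a sequence of positive integers $a_i\equiv\pm tc_i\pmod k$, indexed by the
$i$ for which $k\nmid c_i$. We take $a_i\le k/2$ unless otherwise stated.

\begin{lemma}\label{lem:words}
Let $k\ge2$ divide a coefficient $c_j$.
\begin{itemize}
\item[(i)] At least $\nu(k)$ coefficients are not divisible by~$k$.
\item[(ii)] If $c_j<kc_0$, and in particular if $c_j=k$, then no word
modulo~$k$ is critical for~$k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(a_i)$ be a word. For suitable $f_i=\pm e_i$, the sum $\sum a_if_i$ is
congruent to $t\sum c_ie_i=0$ modulo $k\Lb$, so $v=\frac1k\sum a_if_i$ lies
in~$\Lb$. Up to sign the $f_i$ belong to~$\cB_j$, hence are independent. As the
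$c_i$ have no common factor, $v$ has order $k$ modulo the lattice $L'$
generated by the~$f_i$. Theorem~\ref{thm:cyclic}, applied to $\la L',v\ra$,
gives~(i). If the word is critical, Proposition~\ref{prop:critical} and
\eqref{eq:exchange} give $c_j/k\ge c_0$, which proves~(ii).
\end{proof}

By (i), all coefficients lie in $\{2,\dots,10,12\}$, and
\begin{equation}\label{eq:bounds}
\begin{gathered}
m_4+m_8\le3,\qquad m_5+m_{10}\le2,\qquad m_6+m_{12}\le2,\\
m_k\le1\quad\text{for } k\ge7 .
\end{gathered}
\end{equation}

\subsection*{Proof of Theorem~\ref{mainthm} for $n\le 9$}
We apply Lemma~\ref{lem:words} to one modulus after another. The letters
(a)--(d) refer to the four kinds of critical sequences.

\case{$k=2$} At least five coefficients are odd:
\begin{equation}\label{eq:odd}
m_3+m_5+m_7+m_9\ge5 .
\end{equation}
Indeed, if $m_2+m_4>0$, there is an even coefficient $c_j<2c_0$, namely $2$ if
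$c_0=2$ and $4$ otherwise. The word modulo~$2$ is then $(1^r)$ with $r\ge4$,
and (a) excludes $r=4$. If $m_2=m_4=0$, at most four coefficients are even,
by~\eqref{eq:bounds}. The coefficients are not all equal to~$3$, so one of them
is at least~$5$, and Lemma~\ref{lem:words}(i) gives $m\ge9$.

\case{$k=3$} At most three coefficients are divisible by~$3$:
\begin{equation}\label{eq:three}
m_3+m_6+m_9+m_{12}\le3 .
\end{equation}
For $m_3=0$ this follows from~\eqref{eq:bounds}. Otherwise the word modulo~$3$
is $(1^r)$ with $r\ge6$, and (a) excludes $r=6$.

By \eqref{eq:odd} and \eqref{eq:three}, $m_5+m_7\ge2$. Thus $m_5=2$ or $m_7=1$,
and in both cases Lemma~\ref{lem:words}(i) gives $m=10$. This already proves
the theorem for $n\le8$.

\case{$k=7$} Suppose that $m_7=1$. Among the other nine coefficients, let
$\alpha$, $\beta$, $\gamma$ be the numbers of those congruent to $\pm1$,
$\pm2$, $\pm3$ modulo~$7$; thus $\alpha=m_6+m_8$. The multipliers $2$ and $3$
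give the words
\[
(1^\gamma,2^\alpha,3^\beta)\quad\text{and}\quad(1^\beta,2^\gamma,3^\alpha),
\]
with sums $9+\alpha+2\beta$ and $18+\alpha-\beta$. Assume that $\alpha\le1$.
If $\beta\le2$, the first word satisfies~(a), and if $\beta\ge5$, the second
does. If $\beta=3$, the second satisfies~(b). If $\beta=4$, we use
$3\equiv-4$ to replace the second by $(1^4,2^{5-\alpha},4^\alpha)$, which
satisfies~(b). All cases being excluded, we have $m_6+m_8\ge2$.

Now \eqref{eq:odd} gives $m_3+m_9\ge2$, so $m_6\le1$ by~\eqref{eq:three}.
Hence $m_6=m_8=1$, then $m_3+m_9=2$, and finally $m_5=2$.

If instead $m_7=0$, then \eqref{eq:bounds}--\eqref{eq:three} give $m_5=2$,
$m_3+m_9=3$ and $m_6=0$. In both cases $m_{10}=m_{12}=0$ and
\begin{equation}\label{eq:summary}
\begin{gathered}
m_5=2,\qquad m_6=m_7\le m_8,\\
m_3+m_6+m_9=3,\qquad m_2+m_4+m_7+m_8=5 .
\end{gathered}
\end{equation}

\case{$k=9$} Suppose that $m_9=1$, and put $s=m_2+m_7$. By \eqref{eq:bounds}
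and~\eqref{eq:summary}, $s\ge2$. The multiplier $4$ gives the word
\[
(1^s,\,2^{\,7-s-m_8},\,3^2,\,4^{m_8}),
\]
with sum $20-s+2m_8$. It satisfies (b) if $s=2$, (d) if $(s,m_8)=(3,1)$, and
(a) otherwise. Hence $m_9=0$.

\case{$k=5$} The multiplier $2$ gives a word of length~$8$ in which $m_4+m_6$
entries equal~$2$ and the others equal~$1$. By (a) and~\eqref{eq:bounds},
\[
m_4+m_6\ge3\ge m_4+m_8 .
\]
Together with \eqref{eq:summary}, this yields $m_6=m_7=m_8$ and $m_4=3-m_8$.
The list of coefficients is therefore
\[
(2,3^2,4^2,5^2,6,7,8)\qquad\text{or}\qquad(2^2,3^3,4^3,5^2).
\]

\case{$k=8$} For the first list, the multiplier $3$ gives the word
$(1^4,2^2,3,4^2)$, which is excluded by~(c).

\case{The last relation} For the second list, number the vectors so that
$c_0=c_1=2$, and let $\Sigma_k$ be the sum of the $e_i$ with $c_i=k$. Put
\[
u=\Sigma_2+\Sigma_3+\Sigma_4+\Sigma_5,\qquad v=u+\Sigma_4+\Sigma_5 .
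\]
Since $2\Sigma_2+3\Sigma_3+4\Sigma_4+5\Sigma_5=0$, we have
\[
2u+v=\Sigma_2-\Sigma_5\quad\text{and}\quad 3v-u=\Sigma_4-\Sigma_3 .
\]
These are sums of four and six minimal vectors, so \eqref{eq:two} with $\mu=3$
reads
\begin{equation}\label{eq:last}
[u,\Sigma_2-\Sigma_5]+[v,\Sigma_4-\Sigma_3]=0 .
\end{equation}
Each of the ten vectors $u\pm e_i$, $v\pm e_i$ occurring here has the form
$\sum y_ie_i$ with $y_i\in\{0,1,2\}$ not all zero. Such a sequence $(y_i)$ is
not proportional to $(c_i)$, so these vectors are non-zero, and
by~\eqref{eq:last} they are minimal. But $u-e_1$ has the coordinate
$1-\frac32=-\frac12$ on~$\cB_0$ at each $e_i$ with $c_i=3$. This
contradicts~\eqref{eq:exchange}. \qed

\medskip

\noindent{\bf Remark.} The relation $(2^2,3^3,4^3,5^2)$ is the exceptional
case of index~$5$ in \cite[Section~7]{MS}, and \eqref{eq:last} is the identity
between norms found there with the help of a computer. Since
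$7v=(\Sigma_2-\Sigma_5)+2(\Sigma_4-\Sigma_3)$, it is the identity of case~(b)
for the denominator~$7$, although $7$ divides none of the coefficients.

\section{A counterexample in dimension 10}\label{sec:example}

As in \cite{CS} and~\cite{MS}, our lattice has just $n+1$ pairs of minimal
vectors. The example of~\cite{MS} has the relation $(2^3,3^4,4^3,5)$. We use
$(2^3,3^3,4^3,5^2)$, for which the verification reduces to a nearly regular
tetrahedron.

Let $p_1,\dots,p_4$ be the canonical basis of~$\R^4$. On the hyperplane $V$
defined by $\sum x_i=0$, put $N(x)=-\sum_{i<j}d_{ij}x_ix_j$, where
\[
d_{12}=14,\quad d_{23}=13,\quad d_{34}=12,\quad d_{13}=d_{14}=d_{24}=11 .
\]
Thus $N(p_i-p_j)=d_{ij}$. On $V$ we have
$-\sum_{i<j}x_ix_j=\frac12\sum x_i^2$ and
$\sum_{i<j}\abs{x_ix_j}\le\frac32\sum x_i^2$. Since
$\abs{d_{ij}-\frac{25}2}\le\frac32$, it follows that
\begin{equation}\label{eq:lower}
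N(x)\ge\Bigl(\frac{25}4-\frac94\Bigr)\sum x_i^2=4\sum x_i^2 .
\end{equation}
So $V$ is Euclidean. The lattice $M=V\cap\Z^4$ has minimum~$11$, because its
non-zero vectors other than the $p_i-p_j$ satisfy $\sum x_i^2\ge4$. Put
\begin{gather*}
s_2=\frac{2p_4-p_2-p_3}3,\qquad s_3=\frac{2p_3-p_1-p_2}3,\\
s_4=\frac{2p_1-p_3-p_4}3,\qquad s_5=\frac{p_2-p_1}2 .
\end{gather*}
Their norms are $\frac{33}9$, $\frac{34}9$, $\frac{32}9$ and $\frac{14}4$, all
smaller than~$4$. With $m_2=m_3=m_4=3$ and $m_5=2$, we have $m_ks_k\in M$ and
$\sum k\,m_ks_k=0$.

\begin{lemma}\label{lem:cosets}
For $k=2,3,4$, the only shortest vector of $s_k+M$ is~$s_k$. The shortest
vectors of $s_5+M$ are $\pm s_5$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lower}, a shortest vector satisfies $\sum x_i^2<1$. Its integral
coordinates therefore vanish. The others have sum zero and lie in
$\{-\frac13,\frac23\}$, or in $\{\pm\frac12\}$ if $k=5$. Hence it arises from
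$s_k$ by permuting the non-zero coordinates. For $k=2,3,4$, the three vectors
so obtained have $9N$ equal to $(33,36,39)$, $(34,37,43)$ and $(32,35,35)$
respectively.
\end{proof}

\subsection*{Proof of Theorem~\ref{mainthm} for $n\ge 10$}
Form the $10$-dimensional space $E=V\perp V_2\perp V_3\perp V_4\perp V_5$,
where $\dim V_k=m_k-1$. In $V_k$, let $t_{k,1},\dots,t_{k,m_k}$ be the vertices
of an equilateral triangle (a segment if $k=5$) centred at~$0$, with
\[
N(t_{k,i})=10-N(s_k)>6 .
\]
They generate a hexagonal or a one-dimensional lattice $T_k$, whose non-zero
vectors other than the $\pm t_{k,i}$ have norm at least $3N(t_{k,i})>18$.

The eleven vectors $e_{k,i}=s_k+t_{k,i}$ have norm~$10$. They span~$E$, since
the differences $e_{k,i}-e_{k,j}$ span $V_k$ and the sums
$\sum_ie_{k,i}=m_ks_k$ span~$V$. Up to a scalar, their only linear relation is
thus
\[
\sum_{k,i}k\,e_{k,i}=0 .
\]
Its coefficients are integers with no common factor. So the $e_{k,i}$ generate
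a lattice~$\Lb$, and omitting $e_{k,i}$ leaves a sublattice of index $k\ge2$.
It remains to show that every non-zero $x\in\Lb$ with $N(x)\le10$ is one of
the $\pm e_{k,i}$.

An integral combination $\sum\lambda_{k,i}e_{k,i}$ has zero component in $V_k$
only if $\lambda_{k,i}$ is independent of~$i$. Hence $\Lb\cap V\subset M$, and
$x\notin V$. The component of $x$ in $V_k$ lies in~$T_k$. By the bounds above,
exactly one of these four components is non-zero, and after changing the sign
of $x$ it equals some~$t_{k,i}$. Then $x-e_{k,i}\in M$, so that $x=s+t_{k,i}$
with $s\in s_k+M$ and $N(s)\le N(s_k)$. By Lemma~\ref{lem:cosets}, either
$x=e_{k,i}$, or $k=5$ and $x=-s_5+t_{5,i}=-e_{5,3-i}$. This settles $n=10$.

For $n>10$, take $\Lb\perp\sqrt{10}\,\Z^{n-10}$. Its minimal vectors are those
of the two summands. They generate it, and a basis among them would contain a
basis of minimal vectors of~$\Lb$. \qed

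\end{document}
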